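# A short proof that a topological Hamiltonian flow has a unique generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky and Seyfaddini proved that a topological Hamiltonian flow on a closed symplectic manifold determines its $L^{(1,\infty)}$ Hamiltonian. We give a one-page proof. It uses conservation of energy for smooth autonomous flows and one application of the classical energy–capacity inequality.

## 1. Introduction

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. For $h\in C(M)$ put $\|h\|=\max h-\min h$. With this norm, the continuous functions of mean zero form a separable Banach space $C_0(M)$. A Hamiltonian $H:[0,1]\times M\to\mathbb R$ is *normalized* if every $H_t=H(t,\cdot)$ has mean zero. The flow $\phi_H^t$ of a smooth $H$ is defined by $\iota_{X_{H_t}}\omega=dH_t$, and Darboux coordinates satisfy $\omega=\sum dx_j\wedge dy_j$.

Let $L_0^{(1,\infty)}$ be the completion of the space of smooth normalized Hamiltonians in the norm $\int_0^1\|H_t\|\,dt$. As with any $L^1$ space, its elements are integrable maps $t\mapsto H_t\in C_0(M)$, defined almost everywhere. Indeed, a Cauchy sequence has a subsequence with summable increments, and this subsequence converges both for almost every $t$ and in the integral norm.

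**Theorem 1** (Buhovsky–Seyfaddini [BS]). *Let $H^i$ be smooth normalized Hamiltonians with flows $\phi_i^t$. Suppose that $H^i\to H$ in $L_0^{(1,\infty)}$ and that $\phi_i^t\to\mathrm{id}$ uniformly on $[0,1]\times M$. Then $H_t=0$ for almost every $t$.*

This answers a question of Oh and Müller [OM]. It is equivalent to uniqueness of the generator of a topological Hamiltonian flow; see Section 4.

### Earlier proofs

Viterbo [V] proved the theorem when the Hamiltonians converge uniformly. He used Lagrangian suspensions and Gromov's theorem on exact Lagrangians. Humilière, Leclercq and Seyfaddini [HLS1] reproved that case on rational manifolds using Floer-theoretic spectral invariants, and later obtained a coisotropic generalization [HLS2].

The simplest proof of the full statement that I know is the original one in [BS]. It studies the set of all limits $H$ allowed by the hypotheses, called null Hamiltonians, in five stages.

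1. Smooth null Hamiltonians vanish, by the energy–capacity inequality.
2. Null Hamiltonians are stable under sums, negation, limits, time reparametrization and symplectic changes of variables.
3. By a Banach-valued Lebesgue differentiation theorem, almost every time slice of a null Hamiltonian is an autonomous null Hamiltonian.
4. A nonzero autonomous null Hamiltonian yields one supported in a Darboux chart.
5. Convolutions of the latter are limits of linear combinations of its translates. They are therefore smooth null Hamiltonians, which contradicts stage 1.

Müller and Spaeth [MS] use convolution on the Heisenberg group to prove a contact analogue.

### What is new

The contribution of this note is a proof that replaces these five stages by one direct estimate on the given sequence. It does not reduce to the smooth or the autonomous case, and it constructs no other null Hamiltonian. It needs no closure properties, no vector-valued differentiation theorem, no localization of $H$ and no averaging of translates.

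The only non-elementary input is the theorem of Lalonde and McDuff that [BS] uses in stage 1. We use the lower bound that this theorem states, whereas [BS] needs only its positivity.

Here is the idea. One would like to replace a continuous function $h$ by a smooth approximation $K$ and find a set displaced by the flow of $K$. The obstacle is that this set may shrink faster than the approximation error. Instead, we use $\tau K$ as a small perturbation of a translation. By conservation of energy, a point carried from $p$ to $q$ is deflected sideways by about $\tau(K(p)-K(q))$. This deflection involves only the *values* of $K$, so it does not deteriorate as $K\to h$. It displaces a thin slab whose capacity is proportional to $\tau$. The available Hofer energy is an integral over a time interval of length $\tau$, so $\tau$ cancels.

The technique of separating two images of a small box by the values of a function, and then applying the energy–capacity inequality, comes from Buhovsky's work on the Poisson bracket [B].

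## 2. Standard facts

A smooth autonomous Hamiltonian is constant along its own flow. For smooth Hamiltonians $A,B$ with time variable $u\in[0,1]$,

$$
\begin{aligned}
\phi_A^u\circ\phi_B^u&\quad\text{is generated by}\quad A_u+B_u\circ(\phi_A^u)^{-1},\\
(\phi_B^u)^{-1}\circ\phi_A^u&\quad\text{is generated by}\quad (A_u-B_u)\circ\phi_B^u .
\end{aligned}\tag{1}
$$

**Energy–capacity inequality.** *Let $S\subset M$ be a compact set containing a symplectically embedded open $2n$-ball of radius $\rho$. If $A,B$ are smooth Hamiltonians with $\phi_A^1(S)\cap\phi_B^1(S)=\emptyset$, then*

$$
\int_0^1\|A_u-B_u\|\,du\ \ge\ \frac{\pi}{2}\rho^2 .\tag{2}
$$

For $B=0$ this is due to Lalonde and McDuff [LM, Theorem 1.1(ii)]. See also [U, Theorem 1.1], which is stated with the integral norm used here and gives the better constant $\pi$. The general case follows from the second line of (1).

## 3. Proof of Theorem 1

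**Claim.** *For every nonzero $h\in C_0(M)$ there is $\varepsilon>0$ such that $\|H_t-h\|\ge\varepsilon$ for almost every $t$.*

The Claim implies the theorem. It covers $C_0(M)\setminus\{0\}$ by open balls, each of which contains $H_t$ only for a null set of times. By separability, countably many of these balls suffice. Hence $H_t=0$ almost everywhere. We now prove the Claim.

**Step 1: choices.** Since $h$ is nonconstant and $M$ is connected, some Darboux ball contains points $p,q$ with $h(p)>h(q)$. After an affine symplectic change of the coordinates $(x_1,y_1,\dots,x_n,y_n)$, we may assume that $p=0$ and $q=(1,0,\dots,0)$. Take $F\in C^\infty(M)$ equal to $y_1$ near the segment $[p,q]$. There $X_F=\partial/\partial x_1$, so $f=\phi_F^1$ sends $p$ to $q$.

Choose $r\in(0,1)$ so small that the cube $Q=[-r,r]^{2n}$ lies in the chart and

$$
F=y_1,\qquad h-h\circ f>3r\qquad\text{on }Q .
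$$

Then choose $K\in C^\infty(M)$ with $\|K-h\|<r^2$. It satisfies $K-K\circ f>2r$ on $Q$.

**Step 2: a displaced slab.** Let $g_\tau$ be the time-one map of $F+\tau K$. As $\tau\to0$, we have $g_\tau\to f$ uniformly. So there is $\tau_0\in(0,1)$ such that $K-K\circ g_\tau>2r$ on $Q$ whenever $0<\tau\le\tau_0$. Fix such a $\tau$ and put

$$
S=Q\cap\{|y_1|\le\tau r\}.
$$

The symplectic map $(x_1,y_1)\mapsto(x_1/\sqrt\tau,\ \sqrt\tau\,y_1)$, with the other coordinates unchanged, embeds the ball of radius $r\sqrt\tau$ in $S$.

The map $f$ preserves $F$, and $g_\tau$ preserves $F+\tau K$. Therefore, on $S$,

$$
F\circ f=F\le\tau r,\qquad F\circ g_\tau=F+\tau\,(K-K\circ g_\tau)>-\tau r+2\tau r=\tau r .\tag{3}
$$

Thus the compact sets $f(S)$ and $g_\tau(S)$ are disjoint.

**Step 3: the energy estimate.** Take any interval $[s,s+\tau]\subset[0,1]$ and set

$$
\theta_i^u=\phi_i^{s+\tau u}\circ(\phi_i^s)^{-1},\qquad u\in[0,1].
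$$

This is the flow of $\tau H^i_{s+\tau u}$. By (1), the path $\theta_i^u\circ\phi_F^u$ is generated by

$$
A^i_u=\tau H^i_{s+\tau u}+F\circ(\theta_i^u)^{-1}.
$$

The maps $\theta_i^u$ and their inverses tend to the identity as $i\to\infty$, uniformly on $[0,1]\times M$. So for large $i$, the set $\theta_i^1(f(S))$ is still disjoint from $g_\tau(S)$. Applying (2) to $A^i$ and $F+\tau K$ gives

$$
\frac\pi2 r^2\tau\ \le\ \int_0^1\|A^i_u-F-\tau K\|\,du\ \le\ \int_s^{s+\tau}\|H^i_t-K\|\,dt+\int_0^1\|F\circ(\theta_i^u)^{-1}-F\|\,du .\tag{4}
$$

Let $i\to\infty$. The last integral tends to zero, and we obtain

$$
\frac1\tau\int_s^{s+\tau}\|H_t-K\|\,dt\ \ge\ \frac\pi2r^2 .
$$

This holds for every interval in $[0,1]$ of length $\tau\le\tau_0$. Hence the integrable real function $t\mapsto\|H_t-K\|$ is at least $\frac\pi2r^2$ almost everywhere. Since $\|K-h\|<r^2$, the Claim holds with $\varepsilon=(\frac\pi2-1)r^2$. This proves Theorem 1. $\qquad\blacksquare$

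## 4. Consequences

Nothing in this section is needed for Theorem 1.

Following [OM], a continuous path of homeomorphisms $\Phi^t$ is a *topological Hamiltonian flow generated by* $H\in L_0^{(1,\infty)}$ if there are smooth normalized $H^i\to H$ in $L_0^{(1,\infty)}$ whose flows converge uniformly to $\Phi^t$. For completeness we include the standard deduction of uniqueness from Theorem 1, as in [OM, V, BS].

**Corollary 2.** *If $H$ and $G$ generate the same topological Hamiltonian flow $\Phi^t$, then $H=G$ in $L_0^{(1,\infty)}$.*

*Proof.* Let $H^i,G^i$ be approximating sequences, with flows $\phi_i^t,\psi_i^t$. Both flows converge uniformly to $\Phi^t$, and $(t,z)\mapsto(\Phi^t)^{-1}(z)$ is uniformly continuous. Hence $(\psi_i^t)^{-1}\circ\phi_i^t\to\mathrm{id}$ uniformly. By (1), this flow has the normalized Hamiltonian $(H^i_t-G^i_t)\circ\psi_i^t$. With $D=H-G$, we have

$$
\|(H^i_t-G^i_t)\circ\psi_i^t-D_t\circ\Phi^t\|\le\|H^i_t-H_t\|+\|G^i_t-G_t\|+\|D_t\circ\psi_i^t-D_t\circ\Phi^t\| .
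$$

The last term tends to zero for almost every $t$ and is at most $2\|D_t\|$. So the integral of the right side tends to zero. Theorem 1 gives $D_t\circ\Phi^t=0$, and thus $D_t=0$, for almost every $t$. $\blacksquare$

The proof in Section 3 also gives directly the local uniqueness theorem of [BS], which extends a result of Oh [O].

**Theorem 3.** *Suppose that $H$ generates a topological Hamiltonian flow $\Phi^t$ that fixes every point of a connected open set $U$ for all $t$. Then $H_t|_U$ is constant for almost every $t$.*

*Proof.* By the same covering argument, it suffices to prove the Claim for those $h$ that are nonconstant on $U$. In Step 1, take the Darboux ball and the support of $F$ inside $U$. Step 2 is unchanged.

Since $F\circ\Phi^t=F$, the approximating flows satisfy

$$
\max_M|F\circ\theta_i^u-F|=\max_M|F\circ\phi_i^{s+\tau u}-F\circ\phi_i^s|\longrightarrow0
$$

uniformly in $u$. By (3) and compactness of $S$, the sets $\theta_i^1(f(S))$ and $g_\tau(S)$ are therefore disjoint for large $i$. The last integral in (4) also tends to zero. These are the only two places where Step 3 used the convergence of the flows. $\blacksquare$
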